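\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\title{Isospectral drums from four hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gordon, Webb, and Wolpert that two
nonisometric simply connected plane domains can share both their Dirichlet
and their Neumann spectra. Each of our domains is a chain of four copies of a
hexagon with threefold rotational symmetry. Functions on a chain split into
even and odd parts. One part is moved to the other chain by rotating the
hexagon, and the remaining part by taking a sum and a difference.
\end{abstract}

\maketitle

\section{The question of Kac}

Let $\Omega$ be a polygonal domain in the Euclidean plane. The eigenvalues of
$-\partial_x^2-\partial_y^2$ on $\Omega$, listed with multiplicity, form the
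\emph{Dirichlet spectrum} when the eigenfunctions are required to vanish on
$\partial\Omega$, and the \emph{Neumann spectrum} when their normal
derivatives are. Kac \cite{Kac} asked whether the Dirichlet spectrum of a
plane domain determines it up to isometry. Gordon, Webb, and Wolpert
\cite{GWW,GWW2} showed that even the two spectra together do not.

\begin{theorem}[Gordon--Webb--Wolpert]
There are two nonisometric, bounded, simply connected plane domains whose
Dirichlet spectra coincide and whose Neumann spectra coincide.
\end{theorem}

We prove this with a different pair of domains, the polygons of Figure~1.
The only spectral theory needed is the minimax principle. The same argument
gives such pairs in the hyperbolic plane and in the sphere.

\begin{figure}[ht]
\centering
% The coordinates (p,q) stand for the point p + q*omega.
\begin{tikzpicture}[x={(0.44cm,0cm)},y={(0.22cm,0.381cm)},
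                    font=\small,line join=round]
\begin{scope}
\filldraw[thick,fill=black!8]
 (1,0)--(4,0)--(5,1)--(2,4)--(-2,6)--(-5,6)--(-4,4)--(-6,5)--(-6,2)--
 (-4,-2)--(-1,-5)--(0,-4)--(0,-1)--(-2,0)--(0,2)--cycle;
\draw[dashed] (0,2)--(0,5) (-1,1)--(-4,4) (-2,0)--(-5,0);
\node at (2,2) {$T_1$};  \node at (-2,4.2) {$T_2$};
\node at (-4.5,2.3) {$T_3$}; \node at (-2,-2) {$T_4$};
\node at (0.5,3.4) {$a$}; \node at (-2.2,2.7) {$b$};
\node at (-3.7,0.45) {$a$};
\fill (0,2) circle (2pt); \fill (-4,4) circle (2pt);
\fill (-2,0) circle (2pt);
\node at (3.5,-7.4) {$\Omega_1$};
\end{scope}
\begin{scope}[xshift=6.3cm]
\filldraw[thick,fill=black!8]
 (0,2)--(0,5)--(-2,6)--(-5,6)--(-4,4)--(-6,5)--(-6,2)--(-4,-2)--(-1,-5)--
 (0,-4)--(1,-6)--(4,-6)--(5,-5)--(2,-2)--(-2,0)--cycle;
\draw[dashed] (-1,1)--(-4,4) (-2,0)--(-5,0) (0,-1)--(0,-4);
\node at (-2,4.2) {$T_2$}; \node at (-4.5,2.3) {$T_3$};
\node at (-2,-2) {$T_4$};  \node at (2.2,-4.2) {$T_5$};
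\node at (-2.2,2.7) {$b$}; \node at (-3.7,0.45) {$a$};
\node at (0.55,-2.7) {$b$};
\fill (-4,4) circle (2pt); \fill (-2,0) circle (2pt);
\fill (0,-4) circle (2pt);
\node at (2.5,-7.4) {$\Omega_2$};
\end{scope}
\end{tikzpicture}
\caption{The two drums. The three reentrant corners are collinear on the
right but not on the left.}
\end{figure}

The original examples were obtained from an orbifold version of Sunada's
theorem \cite{Sun}, applied to the group $\mathrm{SL}_3(\mathbf F_2)$.
Elementary proofs, based on Buser's transplantation of eigenfunctions
\cite{Bus}, were then given by B\'erard \cite{Ber2}, by Buser, Conway, Doyle,
and Semmler \cite{BCDS}, and by Chapman \cite{Cha}; see \cite{AEK} for a
treatment by quadratic forms. In these proofs each drum has seven tiles, and
each piece of the transplanted function is a signed sum of several pieces of
the original one. One must exhibit a $7\times7$ matrix, test it along the
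edges of the tiles, and check that it is invertible. The proof below replaces
all of this by a rotation of the tile and the substitution
$(f,g)\mapsto(f+g,f-g)/\sqrt2$.

The closest earlier work is that of Levitin, Parnovski, and Polterovich
\cite[\S\S3--4]{LPP} on \emph{mixed} boundary conditions. The sum and
difference substitution is theirs. They also consider chains of four tiles
and split their spectra into even and odd parts, as we do. For a pure boundary
condition, their substitution matches one of the two parts and leaves over, on
each side, the spectrum of a domain made of two tiles. Chapman's disconnected
pair \cite{Cha} can be understood as compensating for these leftover spectra
with an extra component. What we add is a choice of tile for which the two
leftover domains are congruent although the chains are not. We have not found
this observation, or the resulting drums, in the literature.

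\section{The minimax principle}

All functions are real valued. We use the following standard description of
the eigenvalues; see \cite[\S4.5 and Chapters 6--7]{Dav}.

\begin{theorem}[Minimax principle]
Let $\Omega$ be the interior of a simple polygon, and let $V$ be a dense
subspace of $H^1(\Omega)$ \textup(respectively, of $H^1_0(\Omega)$\textup).
For $k\ge1$, the $k$th Neumann \textup(respectively, Dirichlet\textup)
eigenvalue of $\Omega$ is
\[
 \inf_{\substack{W\subset V\\ \dim W=k}}\ \max_{0\ne u\in W}\
 \frac{\int_\Omega|\nabla u|^2}{\int_\Omega |u|^2}.
\]
\end{theorem}

Suppose that $\overline\Omega$ is cut into finitely many closed convex
polygons, called tiles. In the Neumann case we take the \emph{trial space} $V$
to consist of the continuous functions on $\overline\Omega$ that are smooth on
each closed tile. In the Dirichlet case we require in addition that they
vanish on $\partial\Omega$. These spaces lie in $H^1(\Omega)$ and
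$H^1_0(\Omega)$, and they are dense because they contain
$C^\infty(\overline\Omega)$ and $C_c^\infty(\Omega)$, respectively.

Call a linear bijection between spaces of functions, or of tuples of
functions, an \emph{equivalence} if it preserves both $\int|u|^2$ and
$\int|\nabla u|^2$. By the minimax principle, domains with equivalent trial
spaces have the same spectrum. This way of comparing spectra follows B\'erard
\cite{Ber1}.

\section{Chains}

Let $T$ be a closed convex polygon with two disjoint closed sides $a$ and $b$,
and put $c=\partial T\setminus(a\cup b)$. Start with a copy of $T$, reflect it
in its side $a$, reflect the new copy in its side $b$, and reflect the third
copy in its side $a$. Consecutive tiles meet exactly in a common side, which
we call a \emph{seam}. Assume that nonconsecutive tiles are disjoint. Each
tile is then attached to the union of the earlier ones along a single side, so
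the four tiles form a simple polygon. Its interior, which is simply connected,
is a \emph{chain of type $aba$}. Exchanging the roles of $a$ and $b$ defines a
chain of type $bab$.

\begin{proposition}
Let $\Omega_1$ and $\Omega_2$ be chains of types $aba$ and $bab$. If some
isometry $\rho$ of $T$ onto itself carries $a$ to $b$, then $\Omega_1$ and
$\Omega_2$ have the same Neumann spectrum and the same Dirichlet spectrum.
\end{proposition}

\begin{proof}
Identify the tiles with $T$ by means of the reflections. A Neumann trial
function on $\Omega_1$ is then a quadruple $(u_1,u_2,u_3,u_4)$ of smooth
functions on $T$ such that
\[
 u_1=u_2\ \text{on }a,\qquad u_2=u_3\ \text{on }b,\qquad
 u_3=u_4\ \text{on }a.
\]
It is a Dirichlet trial function exactly when, in addition, $u_1=u_4=0$ on $b$
and every $u_i$ vanishes on $c$.

Reversing the order of a quadruple preserves these conditions and both
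integrals. Hence each trial space is the direct sum of its even elements
$(f,g,g,f)$ and its odd elements $(f,g,-g,-f)$, and the sum is orthogonal for
both $\int|u|^2$ and $\int|\nabla u|^2$. On either summand these integrals are
twice the corresponding integrals of the pair $(f,g)$ over $T$. The conditions
on the pair are:
\[
\begin{array}{cl@{\qquad}l@{\qquad}l}
(1)&\text{Neumann, even:}  & f=g\text{ on }a;&\\[2pt]
(2)&\text{Dirichlet, odd:} & f=g\text{ on }a,& f=g=0\text{ on }
                                               \partial T\setminus a;\\[2pt]
(3)&\text{Neumann, odd:}   & f=g\text{ on }a,& g=0\text{ on }b;\\[2pt]
(4)&\text{Dirichlet, even:}& f=g\text{ on }a,& f=0\text{ on }b,\quad
                                               f=g=0\text{ on }c.
\end{array}
\]
The list for $\Omega_2$ is the same with $a$ and $b$ exchanged. It is
therefore enough to give, for each line, an equivalence that effects this
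exchange.

Lines (1) and (2) do not mention $b$, so
$(f,g)\mapsto(f\circ\rho^{-1},g\circ\rho^{-1})$ is such an equivalence.

For line (3) put
\[
 F=\frac{f+g}{\sqrt2},\qquad G=\frac{f-g}{\sqrt2}.
\]
This substitution is given by a constant orthogonal matrix, so it is
invertible and preserves both integrals. At any point, $f=g$ if and only if
$G=0$, and $g=0$ if and only if $F=G$. Thus $(f,g)$ satisfies (3) exactly when
$F=G$ on $b$ and $G=0$ on $a$, as required.

Line (4) is line (3) with the two functions interchanged, together with the
condition that both vanish on $c$, which the substitution preserves. So the
same argument applies, with $G=(g+f)/\sqrt2$ and $F=(g-f)/\sqrt2$.
\end{proof}

If $\rho$ also carried $b$ to $a$, the two chains would be congruent. The
proposition does not require this, and we shall take $\rho$ of order three.

\section{Construction of the isospectral polygons}

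We now prove the theorem of \S1. Let $\omega=e^{i\pi/3}$. Go counterclockwise
around the equilateral triangle with vertices $0,6,6\omega$, and mark on each
side the points at distances $1$ and $4$ from its initial vertex. Let $T$ be
the convex hexagon with these six vertices. The rotation
$\rho(z)=6+\omega^2z$ of the triangle preserves $T$ and carries the side
$a=[2\omega,5\omega]$ to the side $b=[1,4]$. The corners removed from the
triangle have angles $30^\circ$, $60^\circ$, $90^\circ$, so $T$ has angles of
$90^\circ$ at $1$ and $5\omega$, and of $150^\circ$ at $4$ and $2\omega$.

Put $T_1=T$, and for $n=1,\dots,4$ let $T_{n+1}$ be the reflection of $T_n$ in
the line $\mathbf R\omega^n$. The five tiles lie in five consecutive
$60^\circ$ sectors and miss the origin, so nonconsecutive tiles are disjoint.
The seams are copies of $a,b,a,b$, in that order. Hence
\[
 \Omega_1=\operatorname{int}(T_1\cup T_2\cup T_3\cup T_4),\qquad
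 \Omega_2=\operatorname{int}(T_2\cup T_3\cup T_4\cup T_5)
\]
are chains of types $aba$ and $bab$. They are simply connected, and by the
proposition they have the same Dirichlet and Neumann spectra.

An isometry between plane domains is the restriction of a Euclidean isometry,
so it preserves reentrant corners and collinearity. Since the tiles are
convex, a reentrant corner can occur only at an end of a seam. Each seam gives
an angle of $180^\circ$ at one end and of $300^\circ$ at the other. The
$300^\circ$ ends of the four seams are, in order,
\[
 2\omega=1+i\sqrt3,\qquad 4\omega^2=-2+2i\sqrt3,\qquad
 2\omega^3=-2,\qquad 4\omega^4=-2-2i\sqrt3 .
\]
The reentrant corners of $\Omega_1$ are the first three of these points, which
are not collinear. Those of $\Omega_2$ are the last three, which lie on the
line $\operatorname{Re}z=-2$. Thus $\Omega_1$ and $\Omega_2$ are not
isometric, and the theorem is proved. \qed

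\medskip
To obtain hyperbolic or spherical examples, center $T$ at the origin, shrink
it by a factor $\varepsilon$, and regard it as a geodesic hexagon in the Klein
model or in the gnomonic projection. The rotation of order three is still an
isometry. Form the two chains with the reflections of the new geometry; the
proof of the proposition is unchanged. After rescaling, the tiles converge to
the Euclidean ones as $\varepsilon\to0$. For small $\varepsilon$, therefore,
nonconsecutive tiles are still disjoint, each chain has exactly three corners
of angle greater than $270^\circ$, and these two triples of points are still
not congruent.

\end{document}
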